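# The Gruenhage–Ma conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruenhage and Ma conjectured that $C_k(X)$ is a Baire space if and only if $X$ has the moving off property. We give two counterexamples in ZFC. One is countable and hemicompact. The other is a $k$-space, so its function space is complete. We also show that the conjecture restricted to countable $k$-spaces is independent of ZFC.

## 1. Introduction

All spaces are Tychonoff, and $C_k(X)$ is the space $C(X)$ of continuous real functions on $X$ with the compact-open topology.

A central aim in the study of $C_k(X)$ is to translate games on the function space into games played with compact subsets of $X$. Caruvana and Holshouser [3] did this for the closed discrete selection game and several of its relatives. The classical problem of this kind concerns the Banach–Mazur game: for which $X$ is $C_k(X)$ a Baire space? (See [13, §5.3].)

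A family $\mathcal L$ of nonempty compact subsets of $X$ is *moving off* if every compact subset of $X$ is disjoint from some member of $\mathcal L$. An indexed family is *strongly discrete* if its members have open neighbourhoods forming a discrete indexed family. The space $X$ has the *moving off property* (MOP) if every moving off family has an infinite strongly discrete subfamily.

**Conjecture** (Gruenhage–Ma [8], 1997; see [2, Conjecture 1.1]). *$C_k(X)$ is Baire if and only if $X$ has the MOP.*

There is an associated *moving off game* [7]. In round $n$, One chooses a compact set and Two chooses a compact set $L_n$ disjoint from it. One wins if $(L_n)$ is strongly discrete. If One has a winning strategy, then $X$ has the MOP.

### Previous results

Gruenhage and Ma [8] proved that the MOP is always necessary. They proved that it is sufficient for $q$-spaces, a class containing all locally compact and all first countable spaces. The conjecture was later confirmed for:

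- subspaces of linearly ordered spaces (Granado–Gruenhage [6]);
- Lašnev spaces and closed images of locally compact paracompact spaces (Hughes [10]);
- stratifiable scattered spaces of finite height (Banakh–Wang [2]).

For locally compact $X$, One has a winning strategy in the moving off game exactly when Nonempty has one in the Banach–Mazur game on $C_k(X)$; see [12] and [7]. A recent preprint [5] states a theorem that would imply the conjecture for all $k$-spaces. We discuss it below.

### New results

Throughout, a space is called *meager* if it is meager in itself.

**Theorem A.** *There is a countable, scattered, hemicompact space $X$ with the MOP such that $C_k(X)$ is meager. Moreover:*

1. *One has a winning strategy in the moving off game on $X$.*
2. *Isolating one point of $X$ gives a space $X'$ with the same compact subspaces and the same strongly discrete families of compact sets, for which $C_k(X')$ is Polish.*

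So the conjecture fails, as do its game versions. By (2), it cannot be repaired by any condition that depends only on the compact subspaces of $X$ and on which families of them are strongly discrete.

The function space in Theorem A is incomplete. Completeness does not rescue the conjecture.

**Theorem B.** *There is a zero-dimensional $k$-space $Y$ with the MOP such that the complete locally convex space $C_k(Y)$ is meager.*

Both theorems are proved in ZFC. The two examples cannot be merged in ZFC.

**Theorem C.** *The Gruenhage–Ma conjecture for countable $k$-spaces is independent of ZFC. It fails under CH, and it holds if every countable Fréchet–Urysohn topological group is metrizable.*

The last hypothesis is consistent with ZFC by a theorem of Hrušák and Ramos-García [9].

### A conflicting claim

A space is *$\kappa$-Fréchet–Urysohn* if every point in the closure of an open set is the limit of a sequence from that set. By Sakai's characterization [14], the MOP of $Y$ implies that $C_k(Y)$ has this property. Theorem B therefore gives a complete $\kappa$-Fréchet–Urysohn locally convex space that is not Baire. This contradicts [5, Theorems 3.2 and 6.5].

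The proof of [5, Theorem 3.2] passes from $\{y_n\}\subseteq mB+M$, where $B$ is closed, balanced and absorbing and $M$ is finite, to $\{y_n\}\subseteq tB$ for some $t$. This step is invalid for nonconvex $B$. For example, take
$$B=\{(x,y)\in\mathbb R^2: y=0\text{ or }|y|\ge x^2\}.$$
The null sequence $(1/n,1/n^3)$ lies in $B+(0,-1)$ but in no multiple of $B$.

### Method

All three counterexamples come from one ideal of clopen sets on a subspace $S$ of the Arhangel'skiĭ–Franklin space [1]. Every discrete union of compact subsets of $S$ lies in a member of the ideal, which yields the MOP. The ideal is also proper and analytic, which yields meagerness. Seeking a filter that avoids a prescribed class of small closed sets is an idea from the theory of remote points [4].

We write $[f;K,\varepsilon]=\{g:|g-f|<\varepsilon\text{ on }K\}$. A sequence of sets is *compact-finite* if every compact set meets only finitely many of its terms. We use without comment that discrete families of closed sets in a paracompact space are strongly discrete.

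## 2. An analytic ideal of clopen sets

Let
$$S=\{t\subseteq\omega: t\text{ is finite and nonempty, and }|t|\le\min t\}.$$
A *successor* of $t$ is an element of $S$ of the form $t\cup\{k\}$ with $k>\max t$. Declare $W\subseteq S$ open if it contains all but finitely many successors of each of its points.

This topology is $T_1$ and sequential. If $s\in W$ and $W$ is open, the set of points reachable from $s$ by finitely many successor steps inside $W$ is clopen. So $S$ is zero-dimensional. Being countable, it is paracompact, and disjoint closed subsets of $S$ are separated by a clopen set. It is also scattered: there is no infinite chain of end-extensions, and a point of $A\subseteq S$ with no proper end-extension in $A$ is isolated in $A$.

Let $K_n$ consist of all $t\in S$ with $\max t\le n$, together with their successors. The sets $K_n$ increase and cover $S$. Each is a compact space with finitely many non-isolated points. A subset of $S$ is closed if and only if its intersection with every $K_n$ is closed. Consequently:

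- A set is closed and discrete if and only if it meets every $K_n$ in a finite set.
- Every compact subset of $S$ lies in some $K_n$.
- A compact-finite sequence of compact sets has closed union. If its terms are pairwise disjoint, it is discrete.
- $C_k(S)$ is a Polish vector space, being a closed subspace of $\prod_n C(K_n)$.

The *gaps* of $t=\{t_0<\dots<t_k\}$ are the intervals $(t_0,t_1],\dots,(t_{k-1},t_k]$, in this order. For an infinite set $M\subseteq\omega$, let $F_M$ be the set of all $t\in S$ such that

> some gap of $t$ contains exactly two points of $M$, and every later gap of $t$ contains at least two points of $M$.

**Lemma 2.1.**

1. *Each $F_M$ is clopen.*
2. *Every closed discrete set $D\subseteq S$ is disjoint from some $F_M$.*
3. *For any infinite sets $M_1,\dots,M_n\subseteq\omega$, the function $t\mapsto\min t$ is unbounded on $F_{M_1}\cap\dots\cap F_{M_n}$.*

*Proof.* (1) For all but finitely many successors $t'$ of $t$, the last gap of $t'$ contains at least three points of $M$. For these, $t'\in F_M$ if and only if $t\in F_M$.

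(2) Choose $M=\{m_0<m_1<\cdots\}$ so that $m_{j+1}>\max t$ for every $t$ in the finite set $D\cap K_{m_j}$. Suppose $t\in D\cap F_M$. Its last gap $(a,b]$ contains at least two points of $M$, hence contains $m_j$ and $m_{j+1}$ for some $j$. Then $t\in K_a\subseteq K_{m_j}$, so $b<m_{j+1}$, a contradiction.

(3) Let $c_0>n$ be arbitrary. Choose $c_0<c_1<\dots<c_n$ so that each interval $(c_{j-1},c_j]$ contains at least two points of every $M_i$. We construct $t$ from right to left, starting with $b_0=c_n$ and $J_0=\{1,\dots,n\}$.

Suppose that $0<|J_j|\le n-j$ and $b_j\ge c_{n-j}$. Let $b_{j+1}$ be the largest $b<b_j$ such that
$$|M_i\cap(b,b_j]|\ge2\quad\text{for all }i\in J_j.$$
The number $b=c_{n-j-1}$ qualifies, so $b_{j+1}\ge c_{n-j-1}$. By maximality, $|M_i\cap(b_{j+1},b_j]|=2$ for at least one $i\in J_j$. Remove all such $i$ to obtain $J_{j+1}$.

We reach $J_r=\emptyset$ for some $r\le n$. Put $t=\{b_r,\dots,b_0\}$. Then $|t|\le n+1\le c_0\le\min t$, so $t\in S$. If $i\in J_j\setminus J_{j+1}$, then the gap $(b_{j+1},b_j]$ contains exactly two points of $M_i$, and all later gaps contain at least two. Hence $t\in\bigcap_iF_{M_i}$. ∎

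Let $\mathcal I$ be the family of clopen subsets of $S$ that are disjoint from some finite intersection of sets $F_M$. It is closed under finite unions and clopen subsets. By Lemma 2.1, $S\notin\mathcal I$ and $\mathcal I$ covers $S$. In particular, $\mathcal I$ is a base of $S$.

**Lemma 2.2.** *The union of a compact-finite sequence $(L_j)$ of compact subsets of $S$ lies in a member of $\mathcal I$.*

*Proof.* The set $D_j$ of non-isolated points of the subspace $L_j$ is finite. So $\bigcup_jD_j$ is closed and discrete, and it misses some $F_M$. Each $L_j\cap F_M$ is then compact and discrete, hence finite. So $\bigcup_j(L_j\cap F_M)$ is closed and discrete, and it misses some $F_{M'}$. Thus $\bigcup_jL_j\subseteq S\setminus(F_M\cap F_{M'})\in\mathcal I$. ∎

Define
$$\mathcal B=\{f\in C(S): f\text{ is bounded on }S\setminus U\text{ for some }U\in\mathcal I\}.$$

**Lemma 2.3.** *$\mathcal B$ is a meager subset of $C_k(S)$.*

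*Proof.* The set $\mathcal B$ is a linear subspace. It is proper, because the continuous function $t\mapsto\min t$ is not in $\mathcal B$, by Lemma 2.1(3).

For fixed $t$, whether $t\in F_M$ depends only on $M\cap[0,\max t]$. Therefore
$$\{(f,M_1,\dots,M_n): |f|\le n\text{ on }F_{M_1}\cap\dots\cap F_{M_n}\}$$
is closed in the Polish space $C_k(S)\times([\omega]^\omega)^n$. The union over $n\ge1$ of the projections of these sets is $\mathcal B$. So $\mathcal B$ is analytic, and hence has the Baire property [11, 21.6].

If $\mathcal B$ were nonmeager, Pettis's theorem [11, 9.9] would make $\mathcal B-\mathcal B=\mathcal B$ a neighbourhood of $0$. This is impossible for a proper linear subspace. ∎

For the rest of the paper, fix dense open sets $O_n\subseteq C_k(S)$ with $\mathcal B\cap\bigcap_nO_n=\emptyset$.

**Lemma 2.4.** *Let $K,C$ be compact subsets of a space $Z$, let $f\in C(Z)$, and let $g:C\to\mathbb R$ be continuous with $|g-f|<\varepsilon$ on $K\cap C$. Then some $h\in[f;K,\varepsilon]$ extends $g$.*

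*Proof.* Extend $(g-f)|_{K\cap C}$ continuously to $K$, keeping its absolute value below $\varepsilon$. Paste this extension with $g-f$ on $C$. Extend the result from the compact set $K\cup C$ to $Z$, and add $f$. ∎

**Lemma 2.5.** *Let $S$ be a subspace of $Z$. Suppose that $K\cap S$ is compact for every compact $K\subseteq Z$, and that $f|_S\in\mathcal B$ for every $f\in C(Z)$. Then $C_k(Z)$ is meager.*

*Proof.* The sets $\{h\in C(Z):h|_S\in O_n\}$ are open and have empty intersection. It suffices to show that each is dense.

Given $[f;K,\varepsilon]$, choose $g\in O_n$ with $|g-f|<\varepsilon$ on $K\cap S$. There is a compact $C\subseteq S$ such that every member of $C(S)$ agreeing with $g$ on $C$ belongs to $O_n$. Apply Lemma 2.4 to $g|_C$. ∎

## 3. Proof of Theorem A

Let $X=S\cup\{\infty\}$, where $S$ is an open subspace and the sets $X\setminus U$, for $U\in\mathcal I$, form a base at $\infty$. The members of $\mathcal I$ are clopen in $X$. So $X$ is countable, Hausdorff, zero-dimensional and scattered. Let $X'=S\oplus\{\infty\}$.

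By Lemma 2.1(2), every closed discrete subset of $S$ is closed in $X$. If a set $K\subseteq X$ lies in no $K_n\cup\{\infty\}$, then choosing points $s_n\in(K\cap S)\setminus K_n$ gives an infinite closed discrete subset of $X$ inside $K$. Hence every compact subset of $X$ lies in some $K_n\cup\{\infty\}$. Thus $X$ is hemicompact and has the same compact subspaces as $X'$. In particular, $K\cap S$ is compact whenever $K\subseteq X$ is compact.

Every $f\in C(X)$ is bounded near $\infty$, so $f|_S\in\mathcal B$. By Lemma 2.5, $C_k(X)$ is meager. On the other hand, $C_k(X')\cong C_k(S)\times\mathbb R$ is Polish.

Consider a pairwise disjoint, compact-finite sequence of compact sets. Each of its subfamilies has closed union in $X'$, and by Lemma 2.2 also in $X$. So the sequence is discrete in both spaces, and strongly discrete by paracompactness. Conversely, every discrete family is pairwise disjoint and compact-finite. This proves (2).

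Finally, let One play $K_n\cup\{\infty\}\cup\bigcup_{i<n}L_i$ in round $n$. Two's responses are then pairwise disjoint and compact-finite, so One wins. This proves (1), and with it the MOP. ∎

## 4. Proof of Theorem B

We attach compact sets to $S$ so that every continuous function on the resulting space restricts to a member of $\mathcal B$. Ladder systems let us do this while keeping the MOP.

### The space

For each countable limit ordinal $\delta>0$, fix a strictly increasing cofinal map $\ell_\delta:\omega\to\delta$. Below, $\delta$ always ranges over these ordinals.

Let $E$ be the set of pairs $e=(a,r)$ of injections
$$a:\omega\to S,\qquad r:\omega_1\to\mathfrak c^+.$$
For such an $a$, define a point $\varphi(a)$ of the Cantor cube $2^{\mathcal I}$ by
$$\varphi(a)(U)=1\iff a(n)\in U\text{ for infinitely many }n.$$

The space $Y$ is the union of the following compact spaces, called *cells*.

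1. The sets $K_m\subseteq S$, for $m\in\omega$.

2. For $s\in S$ and $\xi<\mathfrak c^+$, a copy $\Sigma_{s\xi}$ of $2^{\mathcal I}$ whose zero is identified with $s$. Apart from these identifications, the cubes are disjoint from each other and from $S$. For $e=(a,r)\in E$, $n\in\omega$ and $\alpha<\omega_1$, let $v_{en\alpha}$ be the copy of $\varphi(a)$ in $\Sigma_{a(n),r(\alpha)}$.

3. For each $e\in E$ and each $\delta$, the set
$$Q_{e\delta}=\{x_{e\delta n}:n\in\omega\}\cup\{q_{e\delta}\}.$$
All the points $x_{e\delta n}$ and $q_{e\delta}$ are new and distinct.

4. For $e\in E$, $n\in\omega$ and $\alpha<\omega_1$, the set
$$V_{en\alpha}=\{x_{e\delta n}:\ell_\delta(n)=\alpha\}\cup\{v_{en\alpha}\}.$$

We call $s$, $q_{e\delta}$ and $v_{en\alpha}$ the *vertices* of $\Sigma_{s\xi}$, $Q_{e\delta}$ and $V_{en\alpha}$, respectively. In a cell of type 3 or 4, the $x$-points are isolated and the neighbourhoods of the vertex are the cofinite sets containing it. Each $x$-point lies in exactly two cells, one of type 3 and one of type 4.

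Declare a subset of $Y$ closed if it meets every cell in a closed subset of that cell. Two distinct cells share at most one point unless both are of type 1. It follows that $Y$ is $T_1$, and that $S$ and all cells are closed subspaces carrying their original topologies. A function on $Y$ is continuous if and only if it is continuous on each cell.

Let $Y_0$ be the union of the cubes. Define $\pi(y)=y$ for $y\in Y_0$, and $\pi(x_{e\delta n})=v_{e,n,\ell_\delta(n)}$. We leave $\pi$ undefined at the points $q_{e\delta}$.

**Lemma 4.1.** *$Y$ is zero-dimensional. Hence it is a Tychonoff $k$-space.*

*Proof.* A clopen subset of $Q_{e\delta}$ is clopen in $Y$, so it suffices to consider a point $y\in Y_0$ and an open set $W\ni y$. We find a set $G$ with $y\in G\subseteq W\cap Y_0$ such that:

- $G$ meets each cell of type 1 or 2 in a relatively clopen set;
- for each $e=(a,r)$, there are only finitely many $n$ such that $v_{en\alpha}\in G$ for some $\alpha$.

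If $y\in\Sigma_{s\xi}\setminus\{s\}$, let $G$ be a clopen neighbourhood of $y$ in that cube, contained in $W\setminus\{s\}$. Then $v_{en\alpha}\in G$ implies $a(n)=s$, which holds for at most one $n$.

If $y\in S$, choose $U\in\mathcal I$ with $y\in U\subseteq W$. For each $s\in U$ and each $\xi$, choose a clopen neighbourhood $G_{s\xi}\subseteq W$ of $s$ in $\Sigma_{s\xi}$ on which the coordinate $U$ vanishes. Let $G$ be the union of these sets. Then $v_{en\alpha}\in G$ implies both $a(n)\in U$ and $\varphi(a)(U)=0$. This is possible for only finitely many $n$.

In either case, $W\cap\pi^{-1}(G)$ meets each cell of type 3 in a finite set of $x$-points. It meets each cell of type 4 in the empty set or in a cofinite set containing the vertex. Its trace on $Y_0$ is $G$. So it is a clopen neighbourhood of $y$ inside $W$. ∎

**Lemma 4.2.** *Every compact subset of $Y$ is covered by finitely many cells.*

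*Proof.* Each point is a non-vertex point of at most two cells of types 2–4. Suppose $K$ is not covered by finitely many cells. Choose distinct points $y_j\in K\setminus K_j$ so that $y_j$ avoids every cell of types 2–4 in which some earlier $y_i$ is a non-vertex point. Each cell contains only finitely many $y_j$. So these points form an infinite closed discrete set, and $K$ is not compact. ∎

### The moving off property

The next lemma follows the idea of the proof that ladder system spaces have the MOP [8].

**Lemma 4.3.** *Every moving off family $\mathcal L$ in $Y$ contains a pairwise disjoint sequence $(L_j)$ such that each cell meets only finitely many $L_j$.*

*Proof.* For a sufficiently large regular $\theta$, take a countable elementary submodel $N\prec H(\theta)$ containing $\mathcal L$ and the indexed families used to construct $Y$. Put $\gamma=N\cap\omega_1$.

Call a cell *old* if all its indices belong to $N$, and let $Y_N$ be the union of the old cells. By Lemma 4.2 and elementarity, each member of $\mathcal L\cap N$ is covered by finitely many old cells. Let $\mathcal C$ be the countable family consisting of the old cells and the cells $Q_{e\gamma}$ with $e\in E\cap N$.

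*Claim 1. Every cell outside $\mathcal C$ meets $Y_N$ in a finite set.*

All cells of type 1 are old. The vertex of an old cell of type 4 lies in an old cube, so a cube that is not old meets $Y_N$ only in its vertex.

If $x_{e\delta n}\in Y_N$, then one of the two cells containing it is old. In both cases $e\in N$ and $\ell_\delta(n)<\gamma$. Therefore a cell of type 4 that is not old meets $Y_N$ at most in its vertex. Also, $Q_{e\delta}\cap Y_N$ is finite if $e\notin N$ or $\delta>\gamma$. This proves Claim 1.

*Claim 2. Every finite union of members of $\mathcal C$ is disjoint from some member of $\mathcal L\cap N$.*

Let $K\in N$ be the union of the old cells among the given ones. Since $\mathcal L$ is moving off, it contains a pairwise disjoint sequence $(L'_k)$ of sets missing $K$. On each cell, the map $x_{e\delta n}\mapsto\ell_\delta(n)$ is bounded below $\omega_1$. So, by Lemma 4.2, there is $\beta<\omega_1$ such that
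$$x_{e\delta n}\in\bigcup_kL'_k\implies\ell_\delta(n)<\beta.$$
By elementarity, we may take the sequence and $\beta$ in $N$. Then $\beta<\gamma$, so each $Q_{e\gamma}$ meets $\bigcup_kL'_k$ in a finite set. By disjointness, all but finitely many $L'_k$ miss the given cells. This proves Claim 2.

Enumerate $\mathcal C$. Using Claim 2, choose $L_j\in\mathcal L\cap N$ disjoint from the first $j$ members of $\mathcal C$ and from all earlier $L_i$. Each member of $\mathcal C$ meets only finitely many $L_j$. The $L_j$ are disjoint subsets of $Y_N$, so by Claim 1 the same holds for all other cells. ∎

**Lemma 4.4.** *Let $(L_j)$ be pairwise disjoint compact subsets of $Y$ such that each cell meets only finitely many of them. Then there is $f\in C(Y)$ with $f=j$ on $L_j$ for every $j$.*

*Proof.* The set $L=\bigcup_jL_j$ is closed, and the function $h:L\to\mathbb R$ equal to $j$ on $L_j$ is continuous. By Lemma 4.2, $L$ contains only countably many points $q_{e\delta}$, and there is a countable $R\subseteq\mathfrak c^+$ such that $L\cap\Sigma_{s\xi}\subseteq\{s\}$ whenever $\xi\notin R$.

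*Step 1: definition on $Y_0$.* By Lemma 2.2, there is $U\in\mathcal I$ containing $L\cap S$. By Tietze's theorem, choose $f\in C(S)$ that agrees with $h$ on $L\cap S$ and vanishes outside $U$.

For $\xi\in R$, extend $f$ continuously over each $\Sigma_{s\xi}$ so that it agrees with $h$ on $L\cap\Sigma_{s\xi}$. For $\xi\notin R$, put
$$f(y)=f(s)\,(1-y(U))\qquad(y\in\Sigma_{s\xi}).$$
For each $e=(a,r)$, either $\varphi(a)(U)=1$, or $a(n)\notin U$ for all large $n$. In both cases there is $n_e$ such that
$$f(v_{en\alpha})=0\quad\text{whenever }n\ge n_e\text{ and }r(\alpha)\notin R.\tag{$*$}$$

*Step 2: a continuous extension to $Y$.* Put $f(q_{e\delta})=h(q_{e\delta})$ if $q_{e\delta}\in L$, and $f(q_{e\delta})=0$ otherwise.

Fix $e=(a,r)$. Call $\delta$ *exceptional* if $q_{e\delta}\in L$, or if $r(\ell_\delta(n))\in R$ for infinitely many $n$. The second condition implies $\delta\le\sup r^{-1}(R)<\omega_1$. So the exceptional ordinals can be listed in a finite or infinite sequence $\delta_0,\delta_1,\dots$. Define
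$$f(x_{e\delta n})=\begin{cases}f(q_{e\delta})&\text{if }\delta=\delta_k\text{ for some }k\le n,\\ f(\pi(x_{e\delta n}))&\text{otherwise.}\end{cases}$$

On every cell of type 3 or 4, $f$ now equals its value at the vertex at all but finitely many points. For $V_{en\alpha}$, there are at most $n+1$ exceptions. For $Q_{e\delta}$ with $\delta$ exceptional, this holds by definition. For the other $Q_{e\delta}$, it follows from $(*)$.

*Step 3: correction on $L$.* Redefine $f$ to equal $h$ at all $x$-points of $L$. A cell of type 3 or 4 meets only finitely many $L_j$. If it meets $L_j$ in an infinite set, then its vertex lies in $L_j$ and already has value $j$. So $f$ still equals its value at the vertex at all but finitely many points of each such cell.

Thus $f$ is continuous on every cell and extends $h$. ∎

Apply Lemma 4.4 to the sequence from Lemma 4.3. The sets $f^{-1}\big((j-\tfrac13,j+\tfrac13)\big)$ form a discrete family of open neighbourhoods of the $L_j$. Hence $Y$ has the MOP.

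### Meagerness

**Lemma 4.5.** *If $f\in C(Y)$, then $f|_S\in\mathcal B$.*

*Proof.* For each $s$ and $\xi$, continuity at the zero of $\Sigma_{s\xi}$ gives a finite set $\mathcal F_{s\xi}\subseteq\mathcal I$ such that
$$|f(y)-f(s)|<1\quad\text{whenever }y\in\Sigma_{s\xi}\text{ vanishes on }\mathcal F_{s\xi}.$$
There are at most $\mathfrak c$ countable subsets of $\mathcal I$. So $\bigcup_{s}\mathcal F_{s\xi}$ is the same set for uncountably many $\xi<\mathfrak c^+$. Choose an injection $r:\omega_1\to\mathfrak c^+$ and sets $U_k\in\mathcal I$ such that
$$\mathcal F_{s,r(\alpha)}\subseteq\{U_k:k\in\omega\}\quad\text{for all }s\in S,\ \alpha<\omega_1.$$

Suppose $f|_S\notin\mathcal B$. Then we can choose distinct points $a(n)\in S\setminus(U_0\cup\dots\cup U_n)$ with $|f(a(n))|>n+1$. We have $\varphi(a)(U_k)=0$ for every $k$. So, for $e=(a,r)$,
$$|f(v_{en\alpha})|>n\quad\text{for all }n\in\omega,\ \alpha<\omega_1.$$

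For each $\delta$, the function $f$ is bounded on $Q_{e\delta}$, so there is $n_\delta$ with $|f(x_{e\delta n_\delta})|\le n_\delta$. By the pressing down lemma, there are $n$ and $\alpha$ such that $n_\delta=n$ and $\ell_\delta(n)=\alpha$ for uncountably many $\delta$. The corresponding points $x_{e\delta n}$ accumulate at $v_{en\alpha}$. Hence $|f(v_{en\alpha})|\le n$, a contradiction. ∎

Since $S$ is closed in $Y$, Lemmas 2.5 and 4.5 show that $C_k(Y)$ is meager. It is complete because $Y$ is a $k$-space. This proves Theorem B. ∎

## 5. Proof of Theorem C

### The conjecture can hold for countable $k$-spaces

Assume that every countable Fréchet–Urysohn group is metrizable. Let $Z$ be a countable $k$-space with the MOP.

We use the standard Boolean group associated with an ideal, as in [9]. Let $G$ be the group of finite subsets of $Z$ under symmetric difference. Give it the Hausdorff group topology in which the subgroups
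$$G_K=\{F\in G:F\cap K=\emptyset\},\qquad K\subseteq Z\text{ compact},$$
form a base at $\emptyset$.

If $\mathcal L\subseteq G$ and $\emptyset\in\overline{\mathcal L}\setminus\mathcal L$, then $\mathcal L$ is moving off. An infinite discrete subfamily of $\mathcal L$ is compact-finite, so it converges to $\emptyset$ in $G$. Thus $G$ is Fréchet–Urysohn, and therefore has a countable base $\{G_{C_n}\}$ at $\emptyset$.

The inclusion $G_{C_n}\subseteq G_K$ implies $K\subseteq C_n$. So $Z$ is a hemicompact $k$-space. Hence $C_k(Z)$ is completely metrizable, and in particular Baire.

### A countable sequential counterexample under CH

We put a different topology on $S\cup\{\infty\}$.

**Preparation.** Choose a countable $\mathcal I'\subseteq\mathcal I$ that covers $S$ and separates its points. Let $P$ be the countable $\mathbb Q$-algebra of functions on $S\cup\{\infty\}$ generated by $1$ and the characteristic functions of the members of $\mathcal I'$.

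Fix $p\in P$, a rational $\varepsilon>0$, and $n\in\omega$. For each $j$, choose $g_j\in O_n$ with $|g_j-p|<\varepsilon$ on $K_j$. Choose a compact $C_j\subseteq S$ such that every member of $C(S)$ agreeing with $g_j$ on $C_j$ belongs to $O_n$. The compact set
$$B_j=\{s\in C_j:|g_j(s)-p(s)|\ge\varepsilon\}$$
misses $K_j$. By Lemma 2.2, some $U(p,\varepsilon,n)\in\mathcal I$ contains $\bigcup_jB_j$.

Let $\mathcal I_0$ be the countable family consisting of the members of $\mathcal I'$ and all the sets $U(p,\varepsilon,n)$.

**Recursion.** Using CH, list the closed subsets of $S$ as $(H_\alpha)_{\alpha<\omega_1}$, and the countable families of nonempty compact subsets of $S$ as $(\mathcal L_\alpha)_{\alpha<\omega_1}$. We define closed discrete sets $A_\alpha\subseteq S$ and sets $U_\alpha\in\mathcal I$. At stage $\alpha$, put $\mathcal I_\alpha=\mathcal I_0\cup\{U_\beta:\beta<\alpha\}$ and do the following.

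(a) If finitely many members of $\mathcal I_\alpha$ cover $H_\alpha$, put $A_\alpha=\emptyset$. Otherwise, diagonalize to obtain an infinite $A_\alpha\subseteq H_\alpha$ having finite intersection with each member of $\mathcal I_\alpha$. It is closed and discrete because $\mathcal I_\alpha$ is an open cover of $S$.

(b) List $\{A_\beta:\beta\le\alpha\}$ as $\{A^i:i\in\omega\}$. Suppose there is a pairwise disjoint sequence $(L_j)$ in $\mathcal L_\alpha$ with
$$L_j\cap(K_j\cup A^0\cup\dots\cup A^j)=\emptyset\quad\text{for all }j.$$
Fix one. Its union $L$ is closed and meets each $A^i$ in a finite set. The set
$$D=\bigcup_i\big(A^i\setminus(K_i\cup L)\big)$$
meets each $K_m$ in a finite set, so it is closed. It is disjoint from $L$. By Lemma 2.2 and clopen separation, choose $U_\alpha\in\mathcal I$ with $L\subseteq U_\alpha\subseteq S\setminus D$. Then each $U_\alpha\cap A^i$ is finite. If no such sequence exists, put $U_\alpha=\emptyset$.

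Let $\mathcal J$ be the family of finite unions of members of $\bigcup_\alpha\mathcal I_\alpha$. Every $A_\alpha$ has finite intersection with every member of $\mathcal J$.

Let $Z=S\cup\{\infty\}$, where $S$ is an open subspace and the sets $Z\setminus U$, for $U\in\mathcal J$, form a base at $\infty$. This space is countable, Hausdorff and zero-dimensional. Every nonempty $A_\alpha$ converges to $\infty$.

**$Z$ is sequential, hence a $k$-space.** Let $H\subseteq Z$ be sequentially closed. Then $H\cap S$ is closed in $S$, so it equals some $H_\alpha$. If $\infty\in\overline{H_\alpha}$, then $A_\alpha$ is an infinite subset of $H$, and so $\infty\in H$. Thus $H$ is closed.

**$Z$ has the MOP.** Let $\mathcal L$ be moving off. We may discard its members containing $\infty$. For each $m$, fix a countable base of $K_m$ closed under finite unions. For each of these basic sets that contains a member of $\mathcal L$, choose one such member. The chosen sets form a countable family $\mathcal L_\alpha$. Every open subset of $S$ that contains a member of $\mathcal L$ contains a member of $\mathcal L_\alpha$.

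In the notation of stage $\alpha$, the sets $K_j\cup A^0\cup\dots\cup A^j\cup\{\infty\}$ are compact in $Z$. Since $\mathcal L$ is moving off, a sequence as in (b) can be chosen recursively. The sequence fixed at that stage is discrete in $S$ and lies in the clopen set $U_\alpha$. So it is discrete in $Z$, and strongly discrete by paracompactness.

**$C_k(Z)$ is meager.** Since $\mathcal J\subseteq\mathcal I$, every $f\in C(Z)$ satisfies $f|_S\in\mathcal B$. So the open sets $O_n'=\{f\in C(Z):f|_S\in O_n\}$ have empty intersection.

By the Stone–Weierstrass theorem, $P$ is dense in $C_k(Z)$. To show that $O'_n$ is dense, it therefore suffices to show that it meets $[p;K,\varepsilon]$ for every $p\in P$, compact $K\subseteq Z$ and rational $\varepsilon>0$.

Take $g_j,C_j,B_j$ as chosen for $(p,\varepsilon,n)$. The set $K\cap U(p,\varepsilon,n)$ is a compact subset of $S$, so it lies in some $K_j$. Then $K\cap B_j=\emptyset$, which means that $|g_j-p|<\varepsilon$ on $K\cap C_j$. Lemma 2.4 gives $h\in[p;K,\varepsilon]$ agreeing with $g_j$ on $C_j$. This $h$ belongs to $O_n'$, which completes the proof of Theorem C. ∎
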